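\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Maps on the Morse Boundary and Lines near a Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be proper, cocompact geodesic spaces whose Morse boundaries have at least three points. Qing Liu showed that a homeomorphism between these boundaries comes from a quasi-isometry exactly when it and its inverse are bih\"older, or quasisymmetric, or strongly quasi-conformal. We give a short proof. Each condition forces the Morse lines passing near a point of $X$ to be sent to Morse lines passing near a single point of $Y$. This one property yields the quasi-isometry and also identifies its boundary map. The topology of the Morse boundary is never used, so the theorem holds for arbitrary bijections.
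\end{abstract}

\maketitle

\section{Introduction}

A quasi-isometry of hyperbolic spaces extends to a homeomorphism of their boundaries \cite{Gro}, and this homeomorphism distorts visual metrics in a controlled way. Paulin \cite{Pau} proved a converse for hyperbolic groups. He recovered the quasi-isometry from a quasi-M\"obius or quasi-conformal boundary map by sending the center of an ideal triangle to the center of its image. Bonk and Schramm \cite{BS} obtained a converse for power quasisymmetries by another method.

The Morse boundary $\partial_*X$, due to Charney and Sultan \cite{CS} for CAT(0) spaces and to Cordes \cite{Cor} in general, allows the same question to be asked for any proper geodesic space. Charney, Cordes and Murray gave an answer in terms of cross-ratios; see also Mousley and Russell \cite{MR}.

\begin{thm}[\cite{CCM}]\label{ccm}
For proper, cocompact geodesic spaces whose Morse boundaries have at least three points, the boundary homeomorphisms induced by quasi-isometries are exactly those which, together with their inverses, are $2$-stable and quasi-M\"obius.
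\end{thm}

Cordes and Hume \cite{CH} exhausted $\partial_*X$ by strata that carry visual metrics. Liu \cite{Liu} used these strata to define three metric conditions on boundary maps (Definition~\ref{maps} below) and obtained the following theorem for homeomorphisms. Our aim is to give a simpler proof of it. We do not use Theorem~\ref{ccm}.

\begin{thm}[\bf Main theorem]\label{main}
Let $X$ and $Y$ be proper, cocompact geodesic spaces with $|\partial_*X|\ge3$. For a bijection $f:\partial_*X\to\partial_*Y$, the following are equivalent.
\begin{enumerate}
\item $f=\partial_*h$ for some quasi-isometry $h:X\to Y$.
\item Both $f$ and $f^{-1}$ are bih\"older.
\item Both $f$ and $f^{-1}$ are quasisymmetric.
\item Both $f$ and $f^{-1}$ are strongly quasi-conformal.
\end{enumerate}
\end{thm}

In \cite{Liu}, the passage from the boundary to the interior has four stages. First, $f$ is shown to be $2$-stable (Proposition~3.6 there). Second, triangles with nearby centers are shown to have images with nearby centers. This is done separately for each hypothesis, with three subcases for quasisymmetries (Proposition~4.1). Third, Paulin's extension $h$ is shown to be a quasi-isometry. Fourth, $\partial_*h$ is identified with $f$. This takes compactness of strata, a comparison of topologies, a perturbation lemma for centers, and a limiting argument with sequences of triangles in both spaces (Lemmas~2.15 and~3.3, Theorem~4.3).

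We keep the extension $h$, but compare a triangle with a \emph{line} rather than with another triangle. We prove that
\begin{quote}
\emph{if a Morse line from $a$ to $b$ passes near $x$, then a line from $f(a)$ to $f(b)$ passes near $h(x)$,}
\end{quote}
with control of the Morse gauges. This statement replaces the first two stages, and its proof is a pigeonhole argument on three points. It also reduces the fourth stage to a few lines. Sliding $x$ along the line gives $\partial_*h(a)\in\{f(a),f(b)\}$, and two choices of $b$ give $\partial_*h(a)=f(a)$. In the other direction, we derive (2), (3) and (4) from one inequality along a ray, in place of the distortion theorems of \cite{CH} used in \cite{Liu}. Besides three basic facts about Morse geodesics, we quote only the hyperbolicity of the strata and the existence of their visual metrics, which are needed to state the theorem.

Several ingredients are borrowed. The extension, and the check that it is coarsely Lipschitz with a coarse inverse, follow \cite{Pau,CCM,Liu}. The pigeonhole argument adapts the annulus argument in the third case of \cite[Proposition~4.1]{Liu}. Theorem~\ref{forward} adapts the classical argument for hyperbolic spaces, for which see \cite{BS}. Lemmas~\ref{strata}, \ref{center} and~\ref{unique} are known statements, proved here for completeness. Recovering a point from the lines through it is an idea found in Bourdon's work on M\"obius maps \cite{Bou}. The contribution of this note is to make the displayed property the only intermediate step and to read the boundary map from it.

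Han and Liu \cite[Theorem~1.4]{HL} have recently extended the rigidity theorem for homeomorphisms from cocompact to \emph{center-exhaustive} spaces. Our proof applies unchanged to such spaces, since cocompactness enters only through condition $(*)$ of Section~4. The step-by-step comparison above is with the arXiv version of \cite{Liu} only; we have not examined the proof in the last section of \cite{HL}.

Section~2 collects the background. Section~3 treats centers, defines the three classes of maps, and shows that quasi-isometries induce such maps. Section~4 proves the converse.

\section{Preliminaries}

Throughout, $X$ and $Y$ are proper geodesic metric spaces. A \emph{$(K,C)$-quasi-isometric embedding} is a map $h$ with
\[
K^{-1}d(x,x')-C\le d(hx,hx')\le Kd(x,x')+C .
\]
It is a \emph{quasi-isometry} if its image is $C$-dense, and a \emph{quasi-geodesic} if its domain is an interval. A \emph{gauge} is a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$. A geodesic $\gamma$ is \emph{$N$-Morse} if each $(K,C)$-quasi-geodesic with endpoints on $\gamma$ stays within $N(K,C)$ of $\gamma$.

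A constant or gauge is \emph{uniform} if it depends only on the constants and gauges fixed in the statement at hand. In particular, it does not depend on any points involved. We write $s\approx t$ if $|s-t|$ has a uniform bound, and $s\asymp t$ if $\log s\approx\log t$.

\subsection{The Morse boundary}

The set $\partial_*X$ consists of the Morse rays in $X$ modulo finite Hausdorff distance. For $p,q\in X\cup\partial_*X$, we write $[p,q]$ for a geodesic segment, ray or line joining them. A triangle is \emph{$\delta$-slim} if each side lies in the closed $\delta$-neighborhood of the union of the other two. We use the following standard facts.

\begin{itemize}
\item[(M1)] Subgeodesics of an $N$-Morse geodesic are uniformly Morse \cite{LiuD}. So, trivially, are segments of length at most $r$.
\item[(M2)] Distinct points of $X\cup\partial_*X$ are joined by a Morse geodesic \cite[Main Theorem, Lemma~2.8]{Cor}. If a triangle with vertices in $X\cup\partial_*X$ has two $N$-Morse sides, then its third side is uniformly Morse and it is $\delta$-slim for a uniform $\delta$ \cite[Lemmas~2.3, 2.4]{CCM}.
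\item[(M3)] A $(K,C)$-quasi-isometry $h:X\to Y$ extends by a bijection $\partial_*h:\partial_*X\to\partial_*Y$, in such a way that the image of an $N$-Morse geodesic $[p,q]$ is at uniform Hausdorff distance from a uniformly Morse geodesic $[hp,hq]$. A quasi-inverse of $h$ induces $(\partial_*h)^{-1}$. See \cite[Lemma~2.5]{CS}, \cite[Lemma~2.9 and its proof]{Cor} and \cite[Section~3]{CCM}.
\end{itemize}

These have three immediate consequences.

\begin{itemize}
\item[(a)] If one geodesic $[p,q]$ is $N$-Morse, then all are uniformly Morse and uniformly close to it. To see this, cut the first in two, apply (M1) and (M2), and then exchange roles. So the choice of $[p,q]$ will never matter.
\item[(b)] If $x$ is within $r$ of an $N$-Morse line $[a,b]$, then $[x,a]$ and $[x,b]$ are uniformly Morse. Indeed, join $x$ to a nearest point of the line and apply (M1) and (M2).
\item[(c)] In a $\delta$-slim triangle with distinct vertices $p,q,a$, where $a\in\partial_*X$, all points of $[p,a]$ far enough towards $a$ are within $\delta$ of $[q,a]$. Indeed, their distance from $[p,q]$ tends to infinity, because rays to distinct boundary points stay boundedly close to opposite halves of a line.
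\end{itemize}

\subsection{Metric Morse boundaries}

Put $(p\cdot q)_x=\frac12\big(d(x,p)+d(x,q)-d(p,q)\big)$. Let $X_x^{(N)}$ be the set of $p\in X$ such that every geodesic $[x,p]$ is $N$-Morse. By \cite[Proposition~3.2 and its proof]{CH}, there is $\delta_N$ depending only on $N$ with
\begin{equation}\label{hyp}
(p\cdot q)_x\ge\min\{(p\cdot z)_x,(z\cdot q)_x\}-\delta_N\qquad\text{for } p,q,z\in X_x^{(N)}.
\end{equation}
The \emph{stratum} $\partial X_x^{(N)}$ is the set of sequences $(a_n)$ in $X_x^{(N)}$ with $(a_i\cdot a_j)_x\to\infty$, where $(a_n)$ and $(b_n)$ are equivalent if $(a_i\cdot b_j)_x\to\infty$. Let $(a\cdot_Nb)_x$ be the supremum of $\liminf_{i,j}(a_i\cdot b_j)_x$ over all representatives of $a$ and $b$. For each $N$, fix a sufficiently small $\epsilon_N>0$. The usual construction \cite[Section~7.3]{GH} gives the \emph{visual metric} $\rho_{x,N}$ on the stratum, which satisfies
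\begin{equation}\label{visual}
\tfrac16\, e^{-\epsilon_N(a\cdot_Nb)_x}\le\rho_{x,N}(a,b)\le e^{-\epsilon_N(a\cdot_Nb)_x}\le1 .
\end{equation}

If $(a_n)$ represents a point of the stratum, then a subsequence of the segments $[x,a_n]$ converges to a ray. As in \cite[Theorem~3.14]{CH}, the point is identified with the class of this ray.

\begin{lem}\label{strata}
This identifies $\partial X_x^{(N)}$ with a subset of $\partial_*X$ that grows with $N$. Moreover:
\begin{enumerate}
\item If $a\in\partial X_x^{(N)}$, then $[x,a]$ is uniformly Morse. If a ray $[x,a]$ is $N$-Morse, then $a\in\partial X_x^{(M)}$ for a uniform $M$.
\item If $\alpha,\beta$ are rays from $x$ to distinct points $a,b\in\partial X_x^{(N)}$, then
\[
(a\cdot_Nb)_x\approx\lim_{t\to\infty}(\alpha(t)\cdot\beta(t))_x .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be a limit ray of the segments $[x,a_n]$. Each of its points is within $1$ of one of these segments. By (M1) and (M2), $\alpha\subset X_x^{(M)}$ for a uniform $M\ge N$. So the initial segments of $\alpha$, and hence $\alpha$ itself, are $M$-Morse. Along the subsequence, $(a_n\cdot\alpha(t))_x\to t$ for each $t$. Thus $(a_n)$ is equivalent to $(\alpha(n))$, by \eqref{hyp} in $X_x^{(M)}$.

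For two Morse rays from $x$, the product $(\alpha(s)\cdot\beta(t))_x$ is nondecreasing in $s$ and $t$. It is unbounded if the rays are asymptotic. Otherwise it is bounded, since the rays follow opposite halves of a line. Hence the identification is well defined and injective, and it clearly respects enlarging $N$.

The first claim of (1) is now proved. The second holds because an $N$-Morse ray from $x$ lies in $X_x^{(M)}$ for a uniform $M$, by (M1) and (a). Finally, by \eqref{hyp}, passing to equivalent sequences in $X_x^{(M)}$ changes $\liminf(a_i\cdot b_j)_x$ by at most $2\delta_M$. This gives (2) for limit rays, and by (a) for all rays.
\end{proof}

\section{Maps on the Morse boundary}

\subsection{Triangles and their centers}

A point is an \emph{$r$-center} of a triple of distinct points of $X\cup\partial_*X$ if it is within $r$ of each side of some triangle with these vertices. Every side of a $\delta$-slim triangle contains a $\delta$-center. Indeed, the side is connected, it is covered by the closed $\delta$-neighborhoods of the other two sides, and it meets both of them, by (c) in the case of an ideal vertex.

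Let $\partial_*X^{(3,N)}$ be the set of triples of distinct points of $\partial_*X$ for which all lines joining two of the points are $N$-Morse. Every triple $T$ of distinct boundary points lies in one of these sets. Following \cite{CCM,Liu}, let $E(T)$ be the set of $k$-centers of $T$, where
\[
k=1+\inf\{r: T\text{ has an $r$-center}\}.
\]
Then $E(T)\neq\emptyset$. For $T\in\partial_*X^{(3,N)}$, the points of $E(T)$ are \emph{uniform centers}, that is, $r$-centers for a uniform $r$.

The next lemma contains \cite[Lemma~2.16]{Liu}, and the one after it is \cite[Lemma~2.5(2)]{CCM}.

\begin{lem}\label{center}
Let $a,b\in\partial X_x^{(N)}$ be distinct, and let $m$ be an $r$-center of $(x,a,b)$. Then
$(a\cdot_Nb)_x\approx d(x,m)\approx d(x,[a,b])$.
In particular, with constants depending only on $N$,
\begin{equation}\label{dict}
\rho_{x,N}(a,b)\asymp e^{-\epsilon_N d(x,[a,b])}.
\end{equation}
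\end{lem}

\begin{proof}
Let $\alpha=[x,a]$, $\beta=[x,b]$ and $\lambda=[a,b]$ be sides within $r$ of $m$. They form a $\delta$-slim triangle, where $\delta$ depends only on $N$. By (c), for large $t$ the points $\alpha(t),\beta(t)$ are within $\delta$ of points $p,q\in\lambda$, which tend to opposite ends of $\lambda$. For large $t$, the point $m$ is within $r$ of $\alpha([0,t])$, of $\beta([0,t])$, and of $[p,q]\subset\lambda$. Hence
\begin{gather*}
d(x,p)\approx d(x,m)+d(m,p),\qquad d(x,q)\approx d(x,m)+d(m,q),\\
d(p,q)\approx d(p,m)+d(m,q).
\end{gather*}
With Lemma~\ref{strata}(2), this gives $d(x,m)\approx(p\cdot q)_x\approx(a\cdot_Nb)_x$. For large $t$, the segment $[p,q]$ also contains a point of $\lambda$ nearest to $x$. The triangle inequality then gives
\[
(p\cdot q)_x\le d(x,\lambda)\le d(x,m)+r,
\]
so $d(x,\lambda)\approx d(x,m)$. For \eqref{dict}, take $m$ to be a $\delta$-center and use \eqref{visual}.
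\end{proof}

\begin{lem}\label{unique}
Any two $r$-centers $x,m$ of a triple in $\partial_*X^{(3,N)}$ are uniformly close.
\end{lem}

\begin{proof}
By (b), the three rays from $x$ to the vertices are uniformly Morse. By slimness, $m$ is uniformly close to at least one ray out of each pair. So it is uniformly close to two of the rays, say $[x,a]$ and $[x,b]$. Then $m$ is a uniform center of $(x,a,b)$, and Lemmas~\ref{strata}(1) and~\ref{center} give $d(x,m)\approx d(x,[a,b])\approx0$.
\end{proof}

\subsection{Bih\"older, quasisymmetric and strongly quasi-conformal maps}

In a metric space $(Z,\rho)$, an \emph{$r$-annulus about $a$} is a set $\{b: s\le\rho(a,b)\le rs\}$ with $s>0$. An injection $f:(Z,\rho)\to(Z',\rho')$ is
\begin{itemize}
\item \emph{bih\"older} if there are $B\ge1$ and $\kappa,\theta>0$ such that, for all $a,b$,
\[
B^{-1}\rho(a,b)^{1/\kappa}\le\rho'(fa,fb)^{\theta}\le B\rho(a,b)^{\kappa};
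\]
\item \emph{quasisymmetric} if there is an increasing homeomorphism $\psi$ of $(0,\infty)$ such that, for all distinct $a,b,c$,
\[
\frac{\rho'(fa,fb)}{\rho'(fa,fc)}\le\psi\Big(\frac{\rho(a,b)}{\rho(a,c)}\Big);
\]
\item \emph{strongly quasi-conformal} if there is $\phi:[1,\infty)\to[1,\infty)$ such that each $r$-annulus about any point $a$ is mapped into a $\phi(r)$-annulus about $fa$.
\end{itemize}

\begin{defn}[\cite{Liu}]\label{maps}
A bijection $f:\partial_*X\to\partial_*Y$ is \emph{bih\"older}, \emph{quasisymmetric} or \emph{strongly quasi-conformal} if for all gauges $N_0,N$ there is a gauge $N'$ such that the following holds. For all $T\in\partial_*X^{(3,N_0)}$, $x\in E(T)$ and $y\in E(fT)$, the map $f$ restricts to a map
\begin{equation}\label{restrict}
\big(\partial X_x^{(N)},\rho_{x,N}\big)\longrightarrow\big(\partial Y_y^{(N')},\rho_{y,N'}\big),
\end{equation}
and this restriction has the named property, with $(B,\kappa,\theta)$, $\psi$ or $\phi$ independent of $T$, $x$ and $y$.
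\end{defn}

The existence of the restrictions \eqref{restrict} is what Liu calls \emph{basetriangle stability}.

\begin{lem}\label{qsqc}
Quasisymmetric maps are strongly quasi-conformal, with $\phi=\max\{1,\psi\}$.
\end{lem}

\begin{proof}
For $b,c$ in a nonempty $r$-annulus about $a$, we have $\rho'(fa,fb)\le\phi(r)\rho'(fa,fc)$. Let $s'$ be the infimum of $\rho'(fa,fc)$ over the annulus. Then $s'>0$ and $s'\le\rho'(fa,fb)\le\phi(r)s'$.
\end{proof}

\begin{thm}\label{forward}
If $h:X\to Y$ is a $(K,C)$-quasi-isometry, then $f=\partial_*h$ is bih\"older and quasisymmetric.
\end{thm}

\begin{proof}
Fix $N_0$ and $N$, and let $T,x,y$ be as in Definition~\ref{maps}. By (M3), $h$ sends a uniform center of a triple with uniformly Morse sides to a uniform center of the image triple, whose sides are again uniformly Morse. So $h(x)$ is uniformly close to $y$, by Lemma~\ref{unique}. Redefine $h$ at the single point $x$ so that $h(x)=y$. This increases $C$ by a uniform amount and leaves $f$ unchanged. Now (M3) and Lemma~\ref{strata}(1) give the restriction \eqref{restrict} for a uniform $N'$. Write $\rho,\rho'$ for its two metrics and $\epsilon,\epsilon'$ for their parameters.

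Let $\alpha$ be a ray from $x$ to $a\in\partial X_x^{(N)}$, and put $\sigma(t)=d(y,h\alpha(t))$. For $0\le s\le t$, the point $h\alpha(s)$ is uniformly close to $[y,h\alpha(t)]$, by (M1) and (M3). Hence $\sigma(t)-\sigma(s)\approx d(h\alpha(s),h\alpha(t))$. So for a uniform $A$,
\begin{equation}\label{ray}
K^{-1}(t-s)-A\le\sigma(t)-\sigma(s)\le K(t-s)+A .
\end{equation}
For each $b\ne a$ in $\partial X_x^{(N)}$, choose a uniform center $\alpha(t_b)$ of $(x,a,b)$. Its image is a uniform center of $(y,fa,fb)$. With $\theta=\epsilon/\epsilon'$, Lemma~\ref{center} and \eqref{visual} give
\[
\rho(a,b)\asymp e^{-\epsilon t_b},\qquad\rho'(fa,fb)^{\theta}\asymp e^{-\epsilon\sigma(t_b)} .
\]
Since $\sigma(0)=0$, inequality \eqref{ray} for the times $0,t_b$ yields, for a uniform $B$,
\[
B^{-1}\rho(a,b)^{K}\le\rho'(fa,fb)^\theta\le B\rho(a,b)^{1/K}.
\]
Thus $f$ is bih\"older. For a third point $c$ of the stratum, put $\tau=t_c-t_b$. Whatever the sign of $\tau$, \eqref{ray} gives $\sigma(t_c)-\sigma(t_b)\le\max\{K\tau,\tau/K\}+A$. The ratio $q=\rho(a,b)/\rho(a,c)$ satisfies $q\asymp e^{\epsilon\tau}$. So, for a uniform $B'$,
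\[
\Big(\frac{\rho'(fa,fb)}{\rho'(fa,fc)}\Big)^{\theta}\le B'\max\{q^{K},q^{1/K}\}.
\]
Thus $f$ is quasisymmetric.
\end{proof}

\begin{rmk}
In \cite{Liu}, strong quasi-conformality of \eqref{restrict} is deduced from its H\"older bounds. We use Lemma~\ref{qsqc} instead, because that implication fails for general metric spaces. For example, let $t_n=2^{-3^n}$. The map on $\{0\}\cup\{t_n,2t_n:n\ge1\}\subset\mathbb R$ that squares each $t_n$ and fixes the other points is bih\"older, but it distorts $2$-annuli about $0$ without bound.
\end{rmk}

\section{From the boundary to the interior}

\subsection{Extending a boundary map}

For $x\in X$, let $L_x(N,r)$ be the set of pairs of points of $\partial_*X$ that are joined by an $N$-Morse line passing within $r$ of $x$.

\begin{defn}
A map $h:X\to Y$ \emph{tracks} a bijection $f:\partial_*X\to\partial_*Y$ if for all $N,r$ there are $N',r'$ such that
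\[
f\big(L_x(N,r)\big)\subset L_{h(x)}(N',r')\qquad\text{for every }x\in X .
\]
\end{defn}

Suppose that $X$ is cocompact, meaning that a group acts on it cocompactly by isometries, and that $|\partial_*X|\ge3$. Translating a single ideal triangle gives the following property.
\begin{itemize}
\item[$(*)$] There are $N_0$ and $R$ such that each $x\in X$ is an $R$-center of some $T_x\in\partial_*X^{(3,N_0)}$.
\end{itemize}
This is center-exhaustiveness in the sense of \cite{HL}. Given a bijection $f:\partial_*X\to\partial_*Y$, define its \emph{extension} $h:X\to Y$ by choosing
\[
h(x)\in E(fT_x).
\]

\begin{prop}\label{key}
Let $X$ satisfy $(*)$. If $f$ is bih\"older or strongly quasi-conformal, then its extension tracks $f$.
\end{prop}

We prove this in Section~\ref{keyproof}, after deducing the main theorem.

\subsection{Proof of the main theorem}

\begin{thm}\label{converse}
Let $X$ and $Y$ satisfy $(*)$, and let $f:\partial_*X\to\partial_*Y$ be a bijection. If $h$ tracks $f$ and $g$ tracks $f^{-1}$, then $h$ is a quasi-isometry and $\partial_*h=f$.
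\end{thm}

\begin{proof}
Here uniform constants may depend on the data in $(*)$ and on the tracking data. Let $d(x,x')\le1$, so that $x$ and $x'$ are $(R+1)$-centers of $T_x$. Tracking the three sides shows that $fT_x$ has uniformly Morse sides, and that $h(x)$ and $h(x')$ are uniform centers of it. Tracking the sides back shows that $gh(x)$ is a uniform center of $T_x$. By Lemma~\ref{unique}, there is a uniform $D\ge1$ with
\[
d(hx,hx')\le D,\qquad d(ghx,x)\le D .
\]
After enlarging $D$, the same holds with $h$ and $g$ exchanged. Subdividing geodesics gives $d(hx,hx')\le Dd(x,x')+D$ for all $x,x'$, and likewise for $g$. Therefore
\[
d(x,x')\le d(ghx,ghx')+2D\le Dd(hx,hx')+3D .
\]
Also $h(X)$ is $D$-dense. So $h$ is a quasi-isometry.

Now let $a\ne b$ in $\partial_*X$, and let $\lambda=[a,b]$ be $N$-Morse. Then $(a,b)\in L_x(N,0)$ for every $x\in\lambda$. By tracking and (a), $h(\lambda)$ lies in a bounded neighborhood of a fixed line $\mu=[fa,fb]$. So does a ray representing $\partial_*h(a)$. Outside a large ball, the closed neighborhoods of the two halves of $\mu$ are disjoint, so this ray is asymptotic to one of the halves. Thus
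\[
\partial_*h(a)\in\{fa,fb\}\qquad\text{for every }b\neq a .
\]
There are at least two choices of $b$, and $f$ is injective. Hence $\partial_*h(a)=fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{forward}, applied to $h$ and to a quasi-inverse, shows that (1) implies (2) and (3). By Lemma~\ref{qsqc}, (3) implies (4). Since $f$ is a bijection, both boundaries have at least three points, so both spaces satisfy $(*)$. Under (2) or (4), Proposition~\ref{key} provides maps that track $f$ and $f^{-1}$, and Theorem~\ref{converse} gives (1).
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

\begin{proof}
Fix $N$ and $r$, and let $(a,b)\in L_x(N,r)$. Uniform constants may depend on $f,N_0,R,N,r$, but not on $x,a,b$. Put $T=T_x$ and $y=h(x)\in E(fT)$, and choose $o\in E(T)$. By Lemma~\ref{unique}, $o$ is uniformly close to $x$. So the line $[a,b]$ and the three sides of $T$ are uniformly Morse and pass uniformly close to $o$.

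By (b) and Lemma~\ref{strata}(1), the points $a,b$ and the vertices of $T$ lie in $\partial X_o^{(M)}$ for a uniform $M$. Definition~\ref{maps} gives a uniform $M'$ and a restriction
\[
f:\big(\partial X_o^{(M)},\rho\big)\longrightarrow\big(\partial Y_y^{(M')},\rho'\big)
\]
that is bih\"older or strongly quasi-conformal with uniform data. By Lemma~\ref{strata}(1) and (M2), the line $[fa,fb]$ and the sides of $fT$ are uniformly Morse. In particular, $y$ is a uniform center of $fT$. By \eqref{dict}, there is a uniform $u\in(0,1]$ such that
\[
\rho(a,b)\ge u,\qquad\rho(p,q)\ge u,\qquad\rho'(fp,fq)\ge u
\]
for all distinct vertices $p,q$ of $T$. It remains to bound $d(y,[fa,fb])$ from above. By \eqref{dict} again, it suffices to find a uniform positive lower bound for $\rho'(fa,fb)$.

If $f$ is bih\"older, this follows at once from $\rho(a,b)\ge u$.

Suppose that $f$ is strongly quasi-conformal. At most one vertex $p$ of $T$ has $\rho(a,p)<u/2$, and at most one has $\rho'(fa,fp)<u/2$. Choose a vertex $p$ with neither property. Both $b$ and $p$ lie in $\{z:u/2\le\rho(a,z)\le1\}$, which is a $(2/u)$-annulus about $a$. Their images therefore lie in a common $\phi(2/u)$-annulus about $fa$, and so
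\[
\rho'(fa,fb)\ge\frac{\rho'(fa,fp)}{\phi(2/u)}\ge\frac{u}{2\phi(2/u)} .\qedhere
\]
\end{proof}

\end{document}
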